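# Holographic Double Deeply Virtual Compton Scattering at All Kinematic Twists: Exact Fixed-$j$ Matching of the Compton Tensor to the Conformal OPE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the contribution of a symmetric traceless spin-$j$ operator, together with all its total derivatives, to every helicity amplitude of double deeply virtual Compton scattering (DDVCS). The result is exact in $t/Q^2$, the target mass and both photon virtualities. It holds for any target and any anomalous dimension $\gamma\ge0$, in the vector and axial-vector channels. Each amplitude is a finite number of derivatives of products of two Gauss functions, one of which is the known leading-twist kernel. We prove that these amplitudes equal three gauge-invariant AdS$_5$ Witten vertices, with couplings fixed explicitly by the forward Wilson coefficients. At leading order in QCD the real-photon amplitudes reduce to single integrals. Their expansion reproduces known twist-six results and extends them to all twists.

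## I. Introduction

Imaging a hadron by deeply virtual Compton scattering (DVCS) requires data over a wide range of $t$, so corrections in $t/Q^2$ must be controlled. The kinematic corrections come from total derivatives of twist-two operators. They involve no new hadronic input, and they restore electromagnetic gauge invariance.

On the holographic side, Nishio and Watari [1] showed that spin-$j$ exchange in AdS reproduces the hypergeometric kernel of the conformal operator product expansion (OPE) [2]. Mamo [3] extended this to closed-string exchange and formulated a fixed-$j$ matching to QCD. That matching covers one transverse projection of the vector amplitude, at leading power, for $-t,M_N^2\ll Q^2$.

On the QCD side, Braun, Ji and Manashov summed the descendants of the vector operators in position space [4]. Building on the twist-four calculation [5], they obtained the leading-order (LO) DVCS amplitudes through twist six [6,7]. This is the accuracy reported in a recent review [8]. For DDVCS, LO amplitudes are known through twist four on a scalar target [9].

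Related results exist in momentum-space conformal field theory. Isono, Noumi and Takeuchi [10] determine correlators of two currents and a spinning operator recursively, in terms of triple-$K$ integrals. For scalar external operators, Gillioz [11] obtains the highest little-group partial wave as an Appell function and the others by recursion.

Here we give the all-twist momentum-space amplitudes for general $j$ and $\gamma$, and prove that the holographic and OPE expressions coincide. Two observations make this possible:

1. Written with the photon field strengths, every conserved structure is a second derivative of a scalar kernel.
2. The SO(3) partial waves of that kernel obey Koornwinder's two-variable differential equation, and one shift operator generates them from a factorized seed.

The shift operator is due to Koornwinder [12], and it was applied to position-space conformal blocks by Dolan and Osborn [13]. Building spinning structures from scalar ones follows the idea of Refs. [4,14]. Nonminimal bulk couplings were used for forward scattering in Ref. [15].

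Section II states the result. Sections III and IV treat the Witten vertex and the OPE. Section V gives the helicity amplitudes and checks. The calculations are in Appendices A and B.

## II. Fixed-$j$ result, coupling dictionary, and scope

We use Euclidean notation with complex momenta, so that Minkowski kinematics follows by continuation. The photons have incoming momenta $p_i$ and polarizations $e_i$, with $p_i^2=Q_i^2$ and $e_i\cdot p_i=0$. Define

$$k=p_1+p_2,\quad q=\tfrac12(p_1-p_2),\quad k^2=K^2=-t,\quad q^2=\widetilde Q^2,\quad \frac{q\cdot k}{q^2}=\frac\eta\xi .$$

Derivatives $\partial$ and $\Box$ act on $q$ at fixed $k$. In products such as $(v\cdot\partial)(v'\cdot\partial)$, the vectors $v,v'$ are not differentiated.

Let $\mathcal O_j$ be a symmetric traceless primary of spin $j\ge1$ and dimension $\Delta_j=j+2+\gamma$. We abbreviate

$$h=\frac\gamma2,\quad a=j+h,\quad b=h-1,\quad \nu=j+\gamma,\quad \lambda=a(a+1)+b(b+1).$$

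The target enters only through the harmonic polynomial
$$M(v)=v_{\mu_1}\cdots v_{\mu_j}\langle p'|\mathcal O_j^{\mu_1\dots\mu_j}|p\rangle .$$
For null $v$, this is the conformal moment of the generalized parton distribution (GPD).

Let $T_j$ be the contribution of $\mathcal O_j$ and all its descendants to $e_1^\mu e_2^\nu T_{\mu\nu}$, with the scale factor $\mu^\gamma$ suppressed. At fixed $M$ it is a power series in $k$. Current conservation and Bose symmetry restrict its $k^0$ term, the *forward term*, to

$$T_j^{(0)}=\frac1{(q^2)^a}\begin{cases}\Big[c_1\,e_1\!\cdot\! e_2+\dfrac{c_2\,q^2}{j(j-1)}(e_1\!\cdot\!\partial)(e_2\!\cdot\!\partial)\Big]M(q),& j\text{ even},\\[2ex] \dfrac{\tilde c}{j}\,\epsilon^{\mu\nu\rho\sigma}q_\nu e_{1\rho}e_{2\sigma}\,\partial_\mu M(q),& j\text{ odd}.\end{cases}\tag{1}$$

Up to normalization, $c_1$, $c_2$ and $\tilde c$ are the Wilson coefficients of $2xF_1$, $F_2$ and $g_1$ in deep inelastic scattering. Odd $j$ is the axial-vector channel.

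The natural variables at finite $t$ are $X$ and $Y$, defined by

$$Q_{1,2}^2=\frac{K^2}4(1\pm X)(1\pm Y),\qquad\text{or}\qquad \frac1X+\frac1Y=\frac\eta\xi,\quad \frac1{XY}=\frac{-t}{4\widetilde Q^2}.\tag{2}$$

The Bjorken limit is $Y\to\infty$, and DVCS is $X=1$. Whenever $X,Y$ appear we use units with $K=2$. Physical amplitudes are recovered by multiplying by $\mu^\gamma(2/K)^\nu$.

For $w=0,1$ define

$$u^w_c(X)=X^{-c-w}\,{}_2F_1\!\Big(\frac{c+w}2,\frac{c+w+1}2;c+\frac32;\frac1{X^2}\Big),\qquad D^w_X=(X^2-1)\partial_X^2+2wX\partial_X .$$

These satisfy $D^w_Xu_c^w=c(c+1)u_c^w$. The Gauss function in $u_a^0$ is the kernel $\mathcal K_j^{(\gamma)}(1/X)$ of Ref. [3].

Finally, split $M=\sum_{J=0}^jM_J$ under the SO(3) that fixes $k$. These are the usual cross-channel partial waves [2]. On null vectors,
$$M_J(n)=(n\cdot k)^{j-J}m_J(n_\perp),$$
where $\perp$ means orthogonal to $k$, and $m_J$ is a harmonic polynomial of degree $J$.

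**Theorem.** *Let $\gamma>0$, or take the limit $\gamma\to0$, which exists. Define*

$$\boxed{\begin{gathered}\Phi_w=\sum_{J=0}^jm_J(q_\perp)\,G_J^w(X,Y),\\ G^w_J=\frac{(j-J)!}{j!\,(\nu+1)_J}\left[\frac1{Y-X}\big(D^w_X-D^w_Y\big)\right]^J\frac{u^w_a(X)u^w_b(Y)-u^w_b(X)u^w_a(Y)}{Y-X}.\end{gathered}}\tag{3}$$

*With $F_i^{\mu\nu}=p_i^\mu e_i^\nu-p_i^\nu e_i^\mu$, set*

$$\begin{aligned}\mathcal A&=F_1^{\mu\rho}F_2^{\nu}{}_\rho\big(\partial_\mu\partial_\nu-\tfrac14\delta_{\mu\nu}\Box\big)\Phi_0,\\ \mathcal B&=p_1^2p_2^2\big[e_1\!\cdot\!e_2\,\Box-2(e_1\!\cdot\!\partial)(e_2\!\cdot\!\partial)\big]\Phi_1 .\end{aligned}\tag{4}$$

*Let $\widetilde{\mathcal A}$ be $\mathcal A$ with $F_1^{\mu\rho}$ replaced by its dual $\frac12\epsilon^{\mu\rho\sigma\tau}F_{1\sigma\tau}$. Then, to all orders in $k$:*

*(i) The conformal OPE gives $T_j=\alpha\mathcal A+\beta\mathcal B$ for even $j$, and $T_j=\tilde c\,\widetilde{\mathcal A}/[j(\nu+1)]$ for odd $j$. With $\hat c_2=c_2/[j(j-1)]$,*

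$$\alpha=-\frac{c_1+2(a+1)(h+1)\hat c_2}{(\nu+1)(\nu+2)},\qquad \beta=\frac{c_1-c_2-2a(h+1)\hat c_2}{2(\nu+1)(\nu+2)}.\tag{5}$$

*(ii) The Witten vertices defined in Eq. (7) obey*

$$V_2+j(j-1)V_1=-2I\mathcal A,\qquad V_2-j(j-1)V_1=\frac{aI}{a+1}\,\mathcal B,\qquad V_3=\frac{iI}j\,\widetilde{\mathcal A},\tag{6}$$

*where $I=2^{2a-1}\Gamma(a)\Gamma(a+1)^2\Gamma(a+2)/\Gamma(2a+2)$.*

The proof compares the forward terms in Table I, which are computed in the appendices.

**Table I.** Forward coefficients in the convention of Eq. (1).

| Structure | $c_1$ | $c_2$ | $\tilde c$ |
|---|---|---|---|
| $\mathcal A$ | $-j(j-1)-2a(h+1)$ | $-j(j-1)$ | |
| $\mathcal B$ | $4(a+1)(h+1)$ | $-2j(j-1)$ | |
| $\widetilde{\mathcal A}$ | | | $j(\nu+1)$ |
| $V_1/I$ | $1$ | $(2a+1)/(a+1)$ | |
| $V_2/I$ | $j(j-1)+4a(h+1)$ | $j(j-1)/(a+1)$ | |
| $V_3/I$ | | | $i(\nu+1)$ |

This comparison suffices because of a standard fact [16].

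**Uniqueness.** *For $\gamma>0$, a conformally covariant series in the descendants of $\mathcal O_j$ is determined by its forward term.*

Indeed, applying $n$ special conformal generators expresses the level-$n$ coefficients, multiplied by the Gram matrix of level-$n$ descendants, through the forward term. That matrix is positive definite for $\Delta_j>j+2$. The argument uses only the conformal algebra, so it applies equally to a bulk vertex.

### Scope and limitations

The theorem concerns one conformal family in a four-dimensional conformal theory. LO QCD is the limit $\gamma\to0$, as in Ref. [4]. Beyond LO we do not treat terms proportional to the QCD beta function.

We also leave out higher-twist primaries, gluon transversity operators, deviations of the bulk from AdS, and the Sommerfeld–Watson resummation over $j$ and $J$.

The theorem holds separately for each singlet eigenoperator, with the same $\gamma$ on both sides. It neither uses nor tests the open/closed assignment proposed in Ref. [3].

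## III. The Witten vertex at finite momentum transfer

In the metric $(dz^2+dx^2)/z^2$, the photons are
$$A_{i\mu}=e_{i\mu}\mathcal V(Q_iz)e^{ip_ix},\qquad \mathcal V(s)=sK_1(s),$$
with bulk field strengths $\mathcal F_i$.

Let $\varphi$ be the traceless, divergence-free solution of the free spin-$j$ equation with boundary behavior
$$\varphi^{\mu_1\dots\mu_j}\to z^{\Delta_j+j}M^{\mu_1\dots\mu_j}e^{-ikx}.$$
Reference [3] keeps only this leading power of $z$. We keep the whole solution, including its radial components.

With the four-volume removed, the vertices are

$$\begin{aligned}V_1&=\int\!\sqrt g\,\varphi^{N_1\dots N_j}\,\mathcal F_{1N_1A}\,(i\nabla_{N_3})\cdots(i\nabla_{N_j})\,\mathcal F_{2N_2}{}^{A},\\ V_2&=\int\!\sqrt g\,\varphi^{N_1\dots N_j}\,\mathcal F_{1AB}\,(i\nabla_{N_1})\cdots(i\nabla_{N_j})\,\mathcal F_2^{AB},\\ V_3&=\frac14\int\!\sqrt g\,\varphi^{N_1\dots N_j}\,\epsilon_{N_1}{}^{ABCD}\,\mathcal F_{1AB}\,(i\nabla_{N_2})\cdots(i\nabla_{N_j})\,\mathcal F_{2CD}.\end{aligned}\tag{7}$$

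Here $j$ is even in $V_{1,2}$ and odd in $V_3$, and $\epsilon^{z1234}>0$.

These integrals are gauge invariant. At each order in $k$, their integrands vanish as a power at $z=0$ and exponentially at infinity. The AdS isometries therefore produce no surface terms, and each $V_i$ is a conformally covariant series. Section IV shows the same for $\mathcal A$, $\mathcal B$ and $\widetilde{\mathcal A}$. By Table I, the two sides of each relation (6) have equal forward terms. Uniqueness then proves part (ii).

Solving $T_j=g_1V_1+g_2V_2$ or $T_j=g_3V_3$ gives the coupling dictionary

$$\begin{gathered}g_2=\frac{(2a+1)c_1-(a+1)c_2}{2a(\nu+1)(\nu+2)I},\qquad g_3=\frac{-i\tilde c}{(\nu+1)I},\\ g_1=\frac{c_1}I-\big[j(j-1)+4a(h+1)\big]g_2 .\end{gathered}\tag{8}$$

The minimal vertex $V_1$ alone gives $c_2/c_1=(2a+1)/(a+1)$. It violates the Callan–Gross relation at every spin, although its leading transverse kernel has the QCD form. LO QCD, where $c_1=c_2$ and $\gamma=0$, requires
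$$g_2/g_1=1/(j^2+3j+4).$$

## IV. The conformal OPE in terms of field strengths

Let $S(x_1,x_2)$ be the OPE block of $\mathcal O_j$ for two scalars of dimension zero. It is a conformally invariant bilocal with leading term $(x^2)^{1+h}M(x)$, where $x=x_1-x_2$.

In four dimensions, an external field strength $F$ and its dual are primaries of dimension two. Its source $\mathcal J_\mu=\partial^\nu F_{\nu\mu}$ is a primary of dimension three. With $\mathcal I^{\mu\nu}=\delta^{\mu\nu}-2x^\mu x^\nu/x^2$, the functionals

$$\begin{gathered}\int d^4x_1d^4x_2\,F_{1\mu\nu}(x_1)\,\mathcal I^{\mu\rho}\mathcal I^{\nu\sigma}F_{2\rho\sigma}(x_2)\,\frac S{(x^2)^2},\\ \int d^4x_1d^4x_2\,\mathcal J_{1\mu}(x_1)\,\mathcal I^{\mu\nu}\mathcal J_{2\nu}(x_2)\,\frac S{x^2}\end{gathered}\tag{9}$$

are therefore conformally covariant and gauge invariant. So is the first one with $F_1$ dualized.

The contraction in the first line equals
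$$-\frac4{x^2}F_1^{\mu\rho}F_2^\nu{}_\rho\big(x_\mu x_\nu-\tfrac14\delta_{\mu\nu}x^2\big).$$
For plane waves, $x\to-i\partial$ and $\mathcal J_i\propto p_i^2e_i$. The functionals (9) then take the form (4), with $\Phi_w$ the Fourier transform of $S/(x^2)^{3-w}$, normalized by

$$\Phi_w=M(q)\,(q^2)^{-a-w}+O(k^2).\tag{10}$$

Appendix B proves that this transform equals Eq. (3) for irrational $\gamma$. Equation (3) is continuous for $\gamma\ge0$, so the conformal Ward identities extend to that whole range.

The rows $\mathcal A$ and $\mathcal B$ of Table I are independent, because
$$j(j-1)+2(2a+1)(h+1)=(\nu+1)(\nu+2)\neq0 .$$
Matching them to Eq. (1) gives Eq. (5), and the row $\widetilde{\mathcal A}$ gives the odd-$j$ coefficient. Uniqueness proves part (i). ∎

## V. Helicity amplitudes, the real-photon limit, and convergence

### A. All helicities

In the plane of $k$ and $q$, use light-cone components with $q=(X,Y)$ and $k=(2,2)$. Then
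$$v\cdot v'=\tfrac12(v_Xv'_Y+v_Yv'_X),\qquad v\cdot\partial=v_X\partial_X+v_Y\partial_Y .$$
The photon momenta and their unnormalized longitudinal polarizations are

$$p_{1,2}=(1\pm X,\,1\pm Y),\qquad \ell_{1,2}=\big(1\pm X,\,-(1\pm Y)\big),\qquad \ell_i^2=-p_i^2 .$$

Let $e$ be the circular polarization orthogonal to this plane, with $e\cdot e^*=1$. Fix its handedness by requiring that the dual of $p_i\wedge e$ is $\ell_i\wedge e$.

The null vector $n=(0,1)$ satisfies $n\cdot k=1$ and $q_\perp=(Y-X)n_\perp$. For DVCS it points along the real photon. Equation (3) gives

$$\Phi_w^{(\sigma)}\equiv(e\cdot\partial)^\sigma\Phi_w=\sum_J\frac{M_J^{(\sigma)}R_J^w}{(Y-X)^\sigma},\qquad R^w_J=(Y-X)^JG^w_J,$$

where $M_J^{(\sigma)}=\partial_s^\sigma M_J(n+se)|_{s=0}$. All dependence on the target mass and spin is contained in $M_J^{(\sigma)}$. Inserting the polarizations into Eq. (4) gives Table II.

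**Table II.** Exact helicity structures. For the opposite handedness, interchange $e\leftrightarrow e^*$ and reverse the sign of $\widetilde{\mathcal A}$.

| $(e_1,e_2)$ | $\mathcal A$ | $\mathcal B/(p_1^2p_2^2)$ | $\widetilde{\mathcal A}$ |
|---|---|---|---|
| $++$: $(e,e^*)$ | $-(D^0_X+D^0_Y)\Phi_0^{(0)}$ | $4\partial_X\partial_Y\Phi_1^{(0)}$ | $-(D^0_X-D^0_Y)\Phi_0^{(0)}$ |
| $+-$: $(e,e)$ | $(1-XY)\Phi_0^{(2)}$ | $-2\Phi_1^{(2)}$ | $(X-Y)\Phi_0^{(2)}$ |
| $0+$: $(\ell_1,e)$ | $p_1^2\,\ell_2\cdot\partial\,\Phi_0^{(1)}$ | $-2\ell_1\cdot\partial\,\Phi_1^{(1)}$ | $-p_1^2\,p_2\cdot\partial\,\Phi_0^{(1)}$ |
| $+0$: $(e,\ell_2)$ | $p_2^2\,\ell_1\cdot\partial\,\Phi_0^{(1)}$ | $-2\ell_2\cdot\partial\,\Phi_1^{(1)}$ | $p_2^2\,p_1\cdot\partial\,\Phi_0^{(1)}$ |
| $00$: $(\ell_1,\ell_2)$ | $p_1^2p_2^2\big(2ab\,\Phi_1^{(0)}-4\partial_X\partial_Y\Phi_0^{(0)}\big)$ | $\big[4(D_X^1+D_Y^1)+4-2\lambda\big]\Phi_1^{(0)}$ | $0$ |

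The last row uses Eq. (B1) and $\Box\Phi_0=4ab\,\Phi_1$. The latter follows from $\Box\leftrightarrow-x^2$ and Eq. (10).

The real-photon limit is finite for every $\gamma$. Near $X=1$, the function $u^w_c$ is an analytic function plus $(X-1)^{1-w}\ln(X-1)$ times an analytic function. The operator $D^w_X$ preserves this form, so $G_J^w$ has it too. Since $p_2^2\propto X-1$, the first three rows have finite limits. The last two vanish even after $\ell_2$ is normalized.

### B. Leading order in QCD

Set $\gamma=0$ and $c_1=c_2=1$, and write
$$u=u_j^0,\qquad N=j(j+1),\qquad \Lambda=J(J+1).$$
For even $j$, Eq. (5) becomes

$$\alpha=-\frac{N+2}{N(N-2)},\qquad (j+1)\beta=-\frac1{N-2}.$$

Appendix B shows that the DDVCS kernels reduce to single integrals,

$$R_J^w=\int_0^1dv\,P_J(1-2v)\,f_w(\zeta),\qquad \zeta=X+v(Y-X),\tag{11}$$

$$f_0=-\frac12\,\partial_\zeta\!\left[\Big(\frac{p_1^2}{\zeta+1}+\frac{p_2^2}{\zeta-1}\Big)u(\zeta)\right],\qquad f_1=\frac{(j+1)\,u(\zeta)}{\zeta^2-1}.$$

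This holds for $X,Y>1$, and elsewhere by continuation.

For DVCS put
$$y=\frac1{Y-1}=\frac{-t}{2(Q^2+t)} .$$
Integrating by parts and then taking $X\to1$ gives

$$R^0_J=(1+y)u(1)-(-1)^Jy\,u(Y)+(1+2y)\int_0^1dv\,\frac{u(1+v/y)}{2+v/y}\,\partial_vP_J(1-2v).\tag{12}$$

In the same limit, Eq. (11) gives $(X^2-1)\partial_XR_J^1\to-(j+1)y\,u(1)$. Equation (B2) eliminates $D^0_X+D^0_Y$. The vector amplitudes at all kinematic twists are then

$$\begin{aligned}T_{++}&=\sum_JM_J^{(0)}\Big\{-\alpha\big[N+2y\Lambda+2y(1+2y)\partial_y\big]R_J^0-\frac{4(1+2y)\,u(1)}{N-2}\Big\},\\ T_{0+}&=2(1+2y)\sum_JM_J^{(1)}\Big\{-\alpha\,\partial_y(yR_J^0)-\frac{2u(1)}{N-2}\Big\},\\ T_{+-}&=-\alpha y\sum_JM_J^{(2)}R_J^0 .\end{aligned}\tag{13}$$

For the highest wave, $R_j^0=u(1)$ exactly (Appendix B). All power corrections to its $T_{++}$ therefore sum to the factor $1+2y=Q^2/(Q^2+t)$.

The moment $j=2$ carries the gravitational form factors, and only $J=0,2$ occur for an elastic nucleon or scalar target. Here
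$$u(Y)=\tfrac52\Big[3Y^2-2-\tfrac32Y(Y^2-1)\ln\tfrac{Y+1}{Y-1}\Big],$$
and Eq. (13) becomes elementary:

$$T_{++}^{\,j=2}=\frac52\left\{(1+2y)\,M_2^{(0)}+\Big[2y-1-\frac2y+\frac{1+2y}{y^2}\ln(1+2y)\Big]M_0^{(0)}\right\}.\tag{14}$$

The square bracket expands as $1+\frac23y+\frac43y^2-\frac85y^3+\dots$. The $y^3$ term is of twist eight.

### C. Convergence of the twist expansion

Fix $Q_1,Q_2>0$. By Eq. (3), $G_J^w$ is $(XY)^{-h}=(K/2\widetilde Q)^\gamma$ times a symmetric function of $1/X$ and $1/Y$. That function is analytic unless $X$ or $Y$ lies in $[-1,1]$.

If $X$ lies in this interval, Eq. (2) and the Cauchy–Schwarz inequality give

$$-t=\frac{2Q_1^2}{1+X}+\frac{2Q_2^2}{1-X}\ \ge\ (Q_1+Q_2)^2 .$$

The same holds for $Y$, and the points with $\widetilde Q^2\le0$ also lie on this ray. Hence $K^{-\gamma}G_J^w$ is analytic in the $t$ plane cut along $t\le-(Q_1+Q_2)^2$. Its expansion in $t$ converges for $|t|<(Q_1+Q_2)^2$.

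For DVCS, Ref. [7] expands in $y$. Equation (14) has a branch point at $y=-\frac12$, so for this moment the $y$ series diverges once $-t>Q^2/2$. The closed form stays regular for all $0<-t<Q^2$.

### D. Fixed-$j$ checks

**Leading power.** As $Y\to\infty$, Eq. (B3) gives $R_J^w\to u_a^w(X)Y^{-h-w}$ for every $J$. Use $(X^2-1)\partial_Xu_a^1=-(a+1)u_a^0$ in Table II and restore units. The result is

$$T_{++}\to c_1\Big(\frac\mu{\widetilde Q}\Big)^{\gamma}\Big(\frac\eta\xi\Big)^{j}\,\mathcal K_j^{(\gamma)}\!\Big(\frac\eta\xi\Big)\,\frac{M(n)}{(n\cdot k)^j},$$

which is the kernel matched in Ref. [3].

**Twist six.** Let $j$ be even. Expand Eq. (12), using $u/(\zeta+1)=(\zeta-1)u''/N$ to evaluate the integrals. This gives

$$\frac{R^0_J}{u(1)}=1+y\Big(1-\frac\Lambda N\Big)\Big(1-\frac{2y\Lambda}{N-2}\Big)+O(y^3).$$

The braces in $T_{++}$, divided by $u(1)$, become

$$1+y\Big[1-\frac2N+\frac{\Lambda(N+2)}{N^2}\Big]-4\alpha y^2\Big(1-\frac\Lambda N\Big)\Big(1-\frac{3\Lambda}{N-2}\Big)+O(y^3).\tag{15}$$

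We compare with the terms of Ref. [7] that have the structure of a scalar target, namely those in the GPD $E$ at $H+E=0$. Up to a kinematic prefactor for each helicity, their coefficient functions are

$$\begin{aligned}++:&\quad(1+y)T_0+2yT_{10}-4y^2T_{11}+\tfrac12\mathcal D_1(T_2+8yT_V)-\tfrac18\mathcal D_2T_3,\\ 0+:&\quad(1+2y)T_{10}-4yT_1+\tfrac12\mathcal D_1T_V,\\ +-:&\quad(1+y)T_{11}-\tfrac14\mathcal D_1T_V .\end{aligned}$$

With $\bar x=1-x$ and $\mathcal L=(\mathrm{Li}_2x-\pi^2/6)/\bar x$, the functions are

$$\begin{gathered}T_0=1/\bar x,\quad T_1=\ln\bar x,\quad T_{10}=T_1/x,\quad T_{11}=2T_1-T_{10},\\ T_2=\mathcal L-\tfrac12T_{10},\quad T_V=\mathcal L-T_1,\quad T_3=(2x+1)\mathcal L-\tfrac72T_1+\tfrac12T_{10}.\end{gathered}$$

The skewness operators $\mathcal D_m=D_\xi^m|\widehat P_\perp|^{2m}D_\xi^m$ of Ref. [7] equal $(-4y)^m\partial_c^m(c^2-1)^m\partial_c^m$, where $c$ is the cosine of the cross-channel angle. On the wave $J$ they give $\mathcal D_1=-4y\Lambda$ and $\mathcal D_2=16y^2\Lambda(\Lambda-2)$.

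Let $\tau[T]$ be the moment of $T$ against $x\bar xC^{3/2}_{j-1}(2x-1)$, normalized by $\tau[T_0]=1$. When $x\bar xT$ vanishes at both endpoints, the Gegenbauer equation gives $N\tau[T]=-\tau[(x\bar xT)'']$. It follows that

$$\begin{gathered}\tau_{10}=-\frac1N,\qquad \tau_1=-\frac1{N-2},\qquad \tau_{11}=\alpha,\\ \tau_2=-\frac{N+2}{2N^2},\qquad\tau_V=-\frac\alpha N,\qquad \tau_3=\frac{6\alpha}{N(N-2)}.\end{gathered}$$

The $++$ line then equals Eq. (15). The other two lines become $-1/N-2\alpha y(1-\Lambda/N)$ and $\alpha[1+y(1-\Lambda/N)]$. Both agree with Eq. (13), for every even $j$ and every $J$.

**Axial channel.** For $J=0$, Table II gives the LO correction factor
$$1+y-\frac{2y(1+2y)}N+2y^2\delta_{j1}+O(y^3)$$
for $T_{++}$. The $\widetilde E$ coefficient function of Ref. [7] on this wave is $(1+y)T_0+2yT_{10}+4y^2(T_{10}+\frac32)$. It has the same moments, since $\tau[1]=\delta_{j1}/3$. The constant $\frac32$ corresponds to the second product in Eq. (3), so both products are tested.

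## VI. Conclusion

At fixed spin, the upper Witten vertex and the conformal OPE agree for all photon helicities and to all orders in $t/Q^2$ and the target mass. The agreement requires two bulk couplings in the vector channel and one in the axial channel, given by Eq. (8).

The common amplitude is given by Eq. (3) and Table II. At LO it extends the known twist-six DVCS and twist-four DDVCS accuracy to all kinematic twists, moment by moment. Applying it to data requires the resummation over $j$ and $J$, which we have not carried out.

## Appendix A: Forward terms of the Witten vertices

Powers of null vectors span the symmetric traceless tensors. It therefore suffices to take $M(q)=\omega^j$, with $\omega=\varepsilon\cdot q$ and $\varepsilon^2=0$. At $k=0$ the mode is $\varphi=z^{2a+2}\varepsilon^{\otimes j}$.

Set $q^2=1$, $\varepsilon_i=\varepsilon\cdot e_i$ and $e_{12}=e_1\cdot e_2$. Omitting phases,

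$$\mathcal F_{1,2}=\pm i\mathcal V\,q\wedge e_{1,2}+\mathcal V'\,dz\wedge e_{1,2}.$$

The Christoffel symbols give $i\nabla_\varepsilon=\omega+i\Sigma$ on $\mathcal F_2$, where $\Sigma$ acts on each index as

$$(\Sigma v)_A=\frac{\delta_A^z\,\varepsilon\cdot v-\varepsilon_Av_z}{z}.$$

We have $\nabla_\varepsilon\varepsilon=0$, and $\Sigma^3=0$ on two-forms.

Let $v_{iA}=\varepsilon^B\mathcal F_{iBA}$. With flat contractions,

$$\begin{aligned}v_1\cdot v_2&=(\omega^2e_{12}+\varepsilon_1\varepsilon_2)\mathcal V^2+\varepsilon_1\varepsilon_2\mathcal V'^2,\\ \mathcal F_1\cdot\mathcal F_2&=2e_{12}(\mathcal V^2+\mathcal V'^2),\\ \mathcal F_1\cdot\Sigma\mathcal F_2&=-4i\omega e_{12}\mathcal V\mathcal V'/z,\\ \mathcal F_1\cdot\Sigma^2\mathcal F_2&=\big(-2v_1\cdot v_2+4\varepsilon_1\varepsilon_2\mathcal V'^2\big)/z^2 .\end{aligned}$$

The required radial integrals are

$$\begin{gathered}\int z^{2a-1}\mathcal V^2=I,\qquad\int z^{2a-1}\mathcal V'^2=\frac{aI}{a+1},\\ \int z^{2a}\mathcal V\mathcal V'=-aI,\qquad\int z^{2a+1}(\mathcal V^2+\mathcal V'^2)=2a(a+1)I .\end{gathered}$$

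The first two follow from $\mathcal V'=-zK_0$ and
$$\int_0^\infty z^{s-1}K_m^2\,dz=\frac{2^{s-3}}{\Gamma(s)}\,\Gamma(\tfrac s2+m)\,\Gamma(\tfrac s2)^2\,\Gamma(\tfrac s2-m).$$
The other two follow by parts, using $(\mathcal V\mathcal V'/z)'=(\mathcal V^2+\mathcal V'^2)/z$.

**Vertex $V_1$.** The operator $\Sigma$ drops out, because $\Sigma v_2\propto\varepsilon$ and $\varepsilon\cdot v_1=0$. Thus

$$V_1=\omega^{j-2}\!\int z^{2a-1}v_1\cdot v_2=I\Big[\omega^je_{12}+\frac{2a+1}{a+1}\,\omega^{j-2}\varepsilon_1\varepsilon_2\Big].$$

**Vertex $V_2$.** Expanding $\int z^{2a+1}\mathcal F_1\cdot(\omega+i\Sigma)^j\mathcal F_2$ gives

$$V_2=I\Big\{\big[4a(a+1)-4ja+j(j-1)\big]\omega^je_{12}+\frac{j(j-1)}{a+1}\,\omega^{j-2}\varepsilon_1\varepsilon_2\Big\}.$$

**Vertex $V_3$.** Let $\Omega=dz\wedge\varepsilon\wedge q\wedge e_1\wedge e_2$. Then

$$\varepsilon\wedge\mathcal F_1\wedge\mathcal F_2=-2i\mathcal V\mathcal V'\,\Omega,\qquad \varepsilon\wedge\mathcal F_1\wedge\Sigma\mathcal F_2=-\frac{\omega\mathcal V^2}z\,\Omega .$$

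The $\Sigma^2$ term vanishes because it contains $\varepsilon\wedge\varepsilon$. Integrating with weight $z^{2a}$ gives

$$V_3=i(2a-j+1)\,I\,\omega^{j-1}\,\epsilon^{\mu\nu\rho\sigma}\varepsilon_\mu q_\nu e_{1\rho}e_{2\sigma}.$$

Since $2a-j=\nu$, these are the last three rows of Table I.

## Appendix B: Derivation of the OPE kernels

### 1. Forward terms

For $\Phi=M(q)(q^2)^{-c}$ and $e_i\cdot q=0$,

$$\begin{gathered}q^2\Box\Phi=-4c(j+1-c)\Phi,\qquad q^\mu q^\nu\partial_\mu\partial_\nu\Phi=(j-2c)(j-2c-1)\Phi,\\ q^2(e_1\!\cdot\!\partial)(e_2\!\cdot\!\partial)\Phi=-2c\,e_{12}\Phi+(q^2)^{1-c}(e_1\!\cdot\!\partial)(e_2\!\cdot\!\partial)M .\end{gathered}$$

At $k=0$, Eq. (4) reduces to

$$\begin{aligned}\mathcal A&=-\big[e_{12}\big(q^\mu q^\nu\partial_\mu\partial_\nu-\tfrac12q^2\Box\big)+q^2(e_1\!\cdot\!\partial)(e_2\!\cdot\!\partial)\big]\Phi_0,\\ \widetilde{\mathcal A}&=-\epsilon^{\mu\nu\rho\sigma}q_\nu e_{1\rho}e_{2\sigma}\,q^\tau\partial_\tau\partial_\mu\Phi_0 .\end{aligned}$$

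Taking $c=a$ here, and $c=a+1$ in $\mathcal B$, gives the first three rows of Table I.

### 2. Casimir equation

The block $S$ satisfies [17]
$$x^2\mathcal I^{\mu\nu}\partial_{x_1^\mu}\partial_{x_2^\nu}S=[\Delta_j(\Delta_j-4)+j(j+2)]\,S .$$
For $S=s(x)e^{-ik\cdot(x_1+x_2)/2}$, the operator on the left is

$$2x^\mu x^\nu\partial_{x^\mu}\partial_{x^\nu}-x^2\Box_x-\tfrac14\big[k^2x^2-2(k\cdot x)^2\big].$$

On a term of degree $d$ and SO(4) angular momentum $l$, its $k$-independent part equals $d(d-4)+l(l+2)$.

In the Fourier transform of $s/(x^2)^{3-w}$, we have $d=2-2w-\theta$ and $l(l+2)=\theta(\theta+2)-q^2\Box$, where $\theta=q\cdot\partial$ is the Euler operator. Using $w^2=w$, we obtain

$$L\Phi_w=\lambda\Phi_w,\qquad L=\theta(\theta+1+2w)+2w-\tfrac12q^2\Box+\tfrac18\big[k^2\Box-2(k\cdot\partial)^2\big].\tag{B1}$$

Call a series *admissible* if its $m$th term has degree $-\nu-2w-m$ in $q$ and contains finitely many values of $l$. Equation (B1) determines each such term from earlier ones, provided

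$$\delta_{ml}=m(2\nu+m)+l(l+2)-j(j+2)\ne0 .$$

For irrational $\gamma$ this holds for all $m\ge1$. The Fourier transform is then the only admissible solution with leading term (10), and only even $m$ occur.

### 3. Solution

Set $K=2$, so that $X,Y=q_\parallel\pm i|q_\perp|$, where $q_\parallel$ is the component along $k$. On $m_J(q_\perp)G(X,Y)$,

$$\theta\to X\partial_X+Y\partial_Y+J,\qquad\partial_\parallel\to\partial_X+\partial_Y,\qquad\Box\to4\partial_X\partial_Y-4(J+1)\frac{\partial_X-\partial_Y}{X-Y}.$$

The mixed derivatives cancel in $L$, leaving

$$\begin{gathered}L_J=D_X^w+D_Y^w+2(J+1)\Theta+(J+1)(J+2w),\\ \Theta=\frac{(X^2-1)\partial_X-(Y^2-1)\partial_Y}{X-Y}.\end{gathered}\tag{B2}$$

**Seed.** The Leibniz rule gives
$$(D^w_X+D^w_Y)\big[(Y-X)g\big]=(Y-X)L_0\,g .$$
Hence $L_0G_0^w=\lambda G_0^w$.

**Shift operator.** Let $E=(Y-X)^{-1}(D^w_X-D^w_Y)$. Since $L_{-1}=D_X^w+D_Y^w$ commutes with $D_X^w-D_Y^w$, the seed identity gives $EL_{-1}=L_0E$.

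In the variables $U=p_1^2$ and $V=p_2^2$,

$$\Theta=U\partial_U+V\partial_V,\qquad E=2\big(V\partial_V^2+w\partial_V-U\partial_U^2-w\partial_U\big),$$

so $E\Theta=(\Theta+1)E$. Therefore

$$EL_J=\big[L_0+2(J+1)(\Theta+1)+(J+1)(J+2w)\big]E=L_{J+1}E .$$

Every term of Eq. (3) thus solves Eq. (B1).

**Normalization.** Each homogeneous term of $G_J^w$ is $(XY)^{-h}$ times a symmetric Laurent polynomial in $X,Y$. Each application of $E$ lowers the leading degree by at least one. So $m_JG_J^w$ is admissible.

Its leading term solves Eq. (B1) at $k=0$, and hence has $l=j$. SO(3) spin $J$ occurs once in this representation. The leading term is therefore a multiple of $M_J(q)(q^2)^{-a-w}$.

To find the multiple, let $Y\to\infty$. The operator $E$ acts on $u_a^w(X)Y^{-h-w-J}$ as multiplication by
$$\frac{a(a+1)-(h+J)(h+J+1)}Y=\frac{(j-J)(\nu+J+1)}Y .$$
These factors cancel the prefactor in Eq. (3), so

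$$R_J^w\to u_a^w(X)\,Y^{-h-w}.\tag{B3}$$

For $Y\gg X\gg1$ we have $q\to Yn$, and Eq. (B3) shows that the multiple is one. This proves Eq. (3).

**Highest wave.** No $l=j$ harmonic has $J=j+1$, so the same argument gives $EG_j^w=0$. At $\gamma=0$ and $X=1$, Eq. (B2) then reduces to
$$(Y-1)g''+(j+1)g'=0,\qquad g=G_j^0(1,Y).$$
Together with Eq. (B3), this gives $R_j^0=u(1)$.

### 4. Leading-order integral

Let $n_\Omega$ run over the sphere of null vectors with $n_\Omega\cdot k=1$, and put $\zeta=2n_\Omega\cdot q$. By the Funk–Hecke formula, Eq. (11) is equivalent to

$$\Phi_w=\int\frac{d\Omega}{4\pi}\,M(n_\Omega)\,f_w(\zeta).\tag{B4}$$

We first show that the integrand solves Eq. (B1), with $\lambda=N$. Define $\mathcal Hg=[(\zeta^2-1)g]''$ and $W=u/(\zeta^2-1)$, so that $\mathcal HW=NW$.

For $w=1$, the operator $L$ acts on functions of $\zeta$ as $\mathcal H$. Hence $Lf_1=Nf_1$.

For $w=0$, write $f_0=(1+q^2)A+(k\cdot q)B$, with $A=-(\zeta W)'$ and $B=W'$. Differentiation gives

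$$Lf_0=(1+q^2)(\mathcal HA-2B')+(k\cdot q)(\mathcal HB-2A').$$

From $u''=NW$ one finds $\mathcal HA=NA+2B'$ and $\mathcal HB=NB+2A'$. Hence $Lf_0=Nf_0$.

It remains to identify the solution. We use the Whittaker-type formula

$$(j+1)\int\frac{d\Omega}{4\pi}\,M(n_\Omega)\,\zeta^{-j-2}=\frac{M(q)}{(q^2)^{j+1}} .$$

The left side is covariant because its integrand has degree $-2$ in $n_\Omega$. The constant follows by taking $q\parallel k$.

Expand Eq. (B4) in $1/\zeta$ and apply powers of $k\cdot\partial$ to this formula. The leading term is Eq. (10). The $m$th term is a polynomial of even degree $m$ in $k$, so it contains only $l\ge j-m$. The $\gamma\to0$ limit of $\Phi_w$ has the same properties.

For such terms, $\delta_{ml}\ge2m(m-1)>0$ when $2\le m\le j$, and $\delta_{ml}>0$ when $m>j$. The two series therefore coincide, which proves Eq. (11).
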